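\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\scshape Short Proofs of the Projection Characterization and the Symmetry Bootstrap for Nearly Commuting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

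\begin{abstract}
Let $A,B$ be elements of a von Neumann algebra, with $A$ unitary or self-adjoint. Herrera used projections to characterize when $A,B$ are close to commuting operators. He deduced a symmetry bootstrap: if some commuting pair lies within $\varepsilon$ of $A,B$, then a commuting pair with the reflection, rotational or dihedral symmetries of $A,B$ lies within $O(\sqrt\varepsilon)$.

We give short, self-contained proofs of both results. The bootstrap is proved directly, without the characterization, by adding to $A$ a symmetrized sawtooth function of its approximant in order to open gaps in the spectrum. This also improves the estimate to $O(\varepsilon+\|[A,B]\|^{1/2})$. As a consequence, Lin's theorem holds with the optimal exponent $1/2$ for real almost normal matrices and in the Altland--Zirnbauer classes AIII, D and C.
\end{abstract}

\section{Introduction}

By Lin's theorem (\cite{Lin}, see also \cite{FR}), a matrix contraction whose self-commutator has small operator norm is close to a normal matrix, uniformly in the dimension. The sharp rate is due to Kachkovskiy and Safarov:

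\begin{thm}[\cite{KS}]\label{KS}
Let $\A$ be a von Neumann algebra whose invertible elements are norm dense, for instance a finite dimensional one. Every $T\in\A$ lies within $C_{KS}\|[T^*,T]\|^{1/2}$ of a normal element of $\A$, where $C_{KS}$ is a universal constant.
\end{thm}

In applications to topological insulators, the approximant must keep the symmetries of $T$. Loring and S{\o}rensen treated several such symmetries by lifting arguments (\cite{LS14,LS16}), and Loring conjectured that the same can be done in all ten one-dimensional Altland--Zirnbauer classes (\cite{Loring}).

Herrera proved this conjecture in \cite{H24} by means of two general results about a pair $A,B$ with $A$ unitary or self-adjoint. His \emph{Projection Characterization} says that the pair is close to a commuting pair exactly when the spectral projections of $A$ have substitutes that almost commute with $B$. His \emph{Symmetry Bootstrap} converts commuting approximants $A',B'$ into commuting approximants $A'',B''$ that have the symmetries of $A,B$. Further applications are given in \cite{H26}.

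\vspace{0.1in}

This paper has three parts. Sections \ref{sec:sym} and \ref{sec:loc} contain the definitions and the one analytic lemma that we need. Sections \ref{sec:proj} and \ref{sec:boot}, which are independent of each other, contain the two main proofs. Theorem \ref{characterization} is the Projection Characterization (\cite[Lemmas 6.1, 6.4, 6.6, 6.8, 6.9]{H24}) and Theorem \ref{bootstrap} is the Symmetry Bootstrap (\cite[Theorems 7.1, 7.6]{H24}). The proofs use nothing deeper than the spectral theorem and Plancherel's theorem. Section \ref{sec:lin} combines the bootstrap with the known forms of Lin's theorem to recover and sharpen \cite[Theorem 7.3]{H24}.

\begin{example}
The idea of our bootstrap is easiest to see when $A$ is self-adjoint and $\varphi$ is a linear symmetry map of order $2$ with $\varphi(A)=-A$ and $\varphi(B)=\pm B$. Let $A',B'$ commute and lie within $\varepsilon$ of $A,B$. Fix $L\gg\varepsilon$. Let $k$ be the sawtooth function for which $x+k(x)$ is the multiple of $L$ nearest to $x$ when $x\geq L/2$, and $k(x)=0$ otherwise. Set
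\[W=A+k(A')-\varphi(k(A')).\]
Then $\varphi(W)=-W$ exactly. Since $k(A')$ commutes with $B'$ and has norm at most $L/2$, we have $\|[W,B]\|\leq\|[A,B]\|+2L\varepsilon$. The term $k(A')$ opens regularly spaced gaps of length about $L$ in the positive spectrum. The other term acts almost entirely on the negative spectrum, so it does not close them. We obtain $A''$ by collapsing each spectral cluster of $W$ to a point, and $B''$ by deleting the blocks of $B$ that join different clusters.
\end{example}

The route through projections replaces $\varepsilon$ by $\sqrt\varepsilon$, so that Theorem \ref{KS} yields the exponent $1/4$. It is suggested in \cite[Remark 7.2]{H24} that the right exponent should often be $1/2$. The construction above has no such loss, and it gives:

\begin{thm}\label{matrix}
There is a universal constant $C$ for which the following holds. Let $X,Y\in M_n(\C)$ be self-adjoint, and let $V$ be a unitary or anti-unitary operator with $VXV^{-1}=-X$ and $VYV^{-1}=\pm Y$. Then there are commuting self-adjoint $X'',Y''$ that satisfy the same two relations and
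\[\|X''-X\|,\ \|Y''-Y\|\leq C\|[X,Y]\|^{1/2}.\]
\end{thm}

This covers the classes AIII, D and C. Taking $V$ to be complex conjugation, it also shows that a real matrix $T$ lies within $2C\|[T^*,T]\|^{1/2}$ of a real normal matrix. By scaling, the exponent cannot be improved.

\vspace{0.1in}

Apart from the estimates, Theorems \ref{characterization}, \ref{bootstrap} and \ref{symlin} are Herrera's. So is the principle of working in a fundamental domain and transporting the result by the symmetries. Section \ref{sec:proj} keeps his choice of projections, which goes back to Voiculescu (\cite{V}) and Davidson (\cite{D}). The saving there is that localization is used only to estimate $B''$ and not to define it, so it need not respect any symmetry. One lemma then replaces the Davis--Kahan theorem, its three-projection corollary and the three localization operators of \cite[Section 5]{H24}. Smoothing of the kind used in that lemma is standard; compare \cite{BDM,Hastings,KS}.

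Opening spectral gaps while controlling a commutator is a theme of the work of Dor-On, Hall and Kachkovskiy on almost commuting unitaries (\cite{DHK}). They also exploit the fact that bounded Borel functions of $A'$ almost commute with $B$. To our knowledge, the symmetrized sawtooth of Section \ref{sec:boot} and the estimate it gives are new.

\section{Symmetry Maps and Group Actions}\label{sec:sym}

Throughout, $\A$ is a von Neumann algebra and $\Sigma$ is either $\R$ or the unit circle $\bS$. An operator \emph{of type $\Sigma$} is a self-adjoint or a unitary operator, respectively. On $\bS$, ``interval'' means arc, and lengths and $\dist$ refer to arc length unless they are called Euclidean. Thus $|z-w|\leq\dist(z,w)\leq\frac\pi2|z-w|$. Spectral projections are written $E_\Omega(W)$.

\begin{defn}
A \emph{symmetry map} is a unital, adjoint-preserving map $\psi:\A\to\A$ that is linear or conjugate-linear, and multiplicative or anti-multiplicative. Symmetry maps on $\A$ are always assumed weakly continuous. We put $\psi_*(T)=\psi(T^*)$. A relation $\psi(T)=\eta T$ with $|\eta|=1$ is a \emph{phase symmetry} of $T$.

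We fix a collection $S$ of linear symmetry maps, possibly empty. An element is \emph{$S$-symmetric} if every map in $S$ fixes it.
\end{defn}

If $\varphi$ is a linear symmetry map, $W$ is normal and $f$ is a bounded Borel function, then
\begin{equation}\label{calculus}
\varphi(TRT)=\varphi(T)\varphi(R)\varphi(T),\qquad \varphi(f(W))=f(\varphi(W)).
\end{equation}
The second identity is clear for polynomials in $z,\overline z$ and extends by weak continuity.

\begin{defn}
Let $G=\{\pm\id\}$ if $\Sigma=\R$, and let $G$ be a finite group of maps $z\mapsto\zeta z^{\pm1}$, $|\zeta|=1$, if $\Sigma=\bS$. Put $N=|G|$. An \emph{action} of $G$ is a homomorphism $g\mapsto\alpha_g$ into the bijective linear symmetry maps that commute with every map in $S$.

An operator $W$ of type $\Sigma$ is \emph{covariant} if it is $S$-symmetric and $\alpha_g(W)=g^{-1}(W)$ for all $g$. An operator $B$ is \emph{compatible} if each $\alpha_g(B)$ is a unimodular multiple of $B$ or of $B^*$.
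\end{defn}

There is an open interval $D\subset\Sigma$ whose $N$ translates $gD$ are disjoint and have closures covering $\Sigma$. We write $D=(0,\ell)$. On the line $\ell=\infty$. On the circle $\ell=2\pi/N$, where angles are measured from a fixed point of a reflection in $G$ if there is one.

\begin{example}\label{cases}
The following are the symmetries considered in \cite{H24}. Here $\varphi$ is a linear and $\phi$ a conjugate-linear symmetry map, each commuting with every map in $S$, and $A$ is $S$-symmetric.
\begin{enumerate}[label=(\alph*)]
\item $A$ is self-adjoint, $\varphi^2=\id$ and $\varphi(A)=-A$. Take $\alpha_{-\id}=\varphi$.
\item $A$ is unitary, $\phi^2=\id$ and $\phi(A)=\zeta_0A$. Let $G$ be generated by the reflection $s(z)=\overline{\zeta_0z}$, and take $\alpha_s=\phi_*$.
\item $A$ is unitary, $\varphi^n=\id$ and $\varphi(A)=\zeta_1A$, where $\zeta_1$ has order $n\geq2$. Let $G$ be generated by the rotation $r(z)=\overline{\zeta_1}z$, and take $\alpha_r=\varphi$.
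\item Both (b) and (c) hold, and $\phi\circ\varphi\circ\phi=\varphi^{-1}$. Let $G$ be generated by $r$ and $s$. The maps $\varphi,\phi_*$ satisfy the defining relations of this dihedral group, so they give an action.
\end{enumerate}
In each case, an $S$-symmetric operator of type $\Sigma$ is covariant exactly when it has the phase symmetries listed for $A$. If $B$ has a phase symmetry under $\psi$ or $\psi_*$ for each of the maps $\psi\in\{\varphi,\phi\}$ that occur, then $B$ is compatible.
\end{example}

If $W$ is of type $\Sigma$ and has finite spectrum, its \emph{pinching} is
\[\Phi_W(T)=\sum_{a\in\sigma(W)}E_{\{a\}}(W)\,T\,E_{\{a\}}(W).\]
This map is unital and completely positive, so it has norm $1$. Its values commute with $W$. By (\ref{calculus}), it commutes with every map in $S$ when $W$ is $S$-symmetric.

\begin{lemma}\label{covariant}
Let $W$ be covariant and let $B$ be compatible.
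\begin{enumerate}[label=(\roman*)]
\item The set $\sigma(W)$ is $G$-invariant. If $f:\sigma(W)\to\Sigma$ is a bounded Borel function that commutes with $G$, then $f(W)$ is covariant.
\item If $\sigma(W)$ is finite, then $\Phi_W$ commutes with every $\alpha_g$.
\item If $K$ is self-adjoint, then $\|[\alpha_g(K),B]\|=\|[K,B]\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\alpha_g$ is a $*$-automorphism or $*$-anti-automorphism, so it preserves spectra and norms. Together with (\ref{calculus}) this gives (i). Part (ii) follows from $\alpha_g(E_{\{a\}}(W))=E_{\{ga\}}(W)$. For (iii), the norm of a commutator with a self-adjoint operator is unchanged when the other entry is replaced by its adjoint or multiplied by a phase. Hence $\|[\alpha_g(K),B]\|=\|[\alpha_g(K),\alpha_g(B)]\|=\|[K,B]\|$.
\end{proof}

\section{A Localization Inequality}\label{sec:loc}

We will use three elementary facts. If $P$ is a projection, then $\|[P,T]\|=\|[P-\frac12I,T]\|\leq\|T\|$. If $W$ is normal, then $\sigma(T)$ lies within Euclidean distance $\|T-W\|$ of $\sigma(W)$. Finally, if $X,X'$ are self-adjoint, then differentiation in $s$ gives
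\begin{equation}\label{duhamel}
\|e^{isX}Te^{-isX'}-T\|\leq|s|\,\|XT-TX'\|.
\end{equation}

\begin{lemma}\label{localization}
Let $A,A'\in\A$ be of type $\Sigma$, let $T\in\A$ and let $d>0$. There is $T_d\in\A$ with
\[\|T-T_d\|\leq\frac\pi d\|AT-TA'\|\]
such that $E_{\Omega}(A)T_dE_{\Omega'}(A')=0$ for all Borel sets with $\dist(\Omega,\Omega')\geq d$. In particular, for such sets,
\begin{equation}\label{separated}
\|E_{\Omega}(A)\,T\,E_{\Omega'}(A')\|\leq\frac\pi d\|AT-TA'\|.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $\Sigma=\R$. Let $\rho(x)=\sqrt{2/d}\,\cos(\pi x/d)$ for $|x|<d/2$ and $\rho(x)=0$ otherwise, so that $\int\rho^2=1$ and $\int(\rho')^2=\pi^2/d^2$. Define
\[T_d=\int\rho(A-t)\,T\,\rho(A'-t)\,dt.\]
No translate of $\rho$ is non-zero at two points at distance $d$ or more, which gives the vanishing property.

For a vector $v$, the Fourier transform of $t\mapsto\rho(A-t)v$ is $\widehat\rho(s)e^{-isA}v$, and likewise for $A'$. Plancherel's theorem therefore gives
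\[T_d=\int e^{isA}Te^{-isA'}\,d\mu(s),\qquad d\mu(s)=\frac1{2\pi}|\widehat\rho(s)|^2\,ds,\]
and shows that $\mu$ is a probability measure with second moment $\pi^2/d^2$. Hence $\int|s|\,d\mu\leq\pi/d$, and (\ref{duhamel}) gives the estimate.

If $\Sigma=\bS$, we may assume that $d\leq\pi$, since otherwise $T_d=T$ works. Use the same $\rho$ as a function of the angle, and integrate over $t\in\R/2\pi\Z$. Then $\mu$ is a probability measure on $\Z$ with the same second moment, and $T_d=\int A^sT(A')^{-s}\,d\mu(s)$. A telescoping sum gives $\|A^sT(A')^{-s}-T\|\leq|s|\,\|AT-TA'\|$, which replaces (\ref{duhamel}).
\end{proof}

\section{The Projection Characterization}\label{sec:proj}

\begin{defn}
Let $A$ be of type $\Sigma$. A \emph{window} is an interval $\Omega\subsetneq\Sigma$ divided into three consecutive intervals $\Omega_-,\Omega_0,\Omega_+$. Its \emph{margins}, assumed positive, are the Euclidean distance $d_1$ from $\Omega_0$ to $\Sigma\setminus\Omega$ and the Euclidean distance $d_2$ from $\Omega_-$ to $\Omega_+$. A projection $F$ is \emph{adapted} to the window if
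\[F=F_-+E_{\Omega_0}(A)+F_+\]
for some $S$-symmetric projections $F_\pm\leq E_{\Omega_\pm}(A)$. In particular, $E_{\Omega_0}(A)\leq F\leq E_\Omega(A)$.
\end{defn}

\begin{thm}\label{characterization}
Let $A,B\in\A$, where $A$ is $S$-symmetric and of type $\Sigma$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $A',B'\in\A$ commute, where $A'$ is $S$-symmetric and of type $\Sigma$. Then every window has an adapted projection $F$, independent of $B$ and $B'$, with
\[\|[F,B]\|\leq4\pi\left(\frac8{d_1^2}+\frac1{d_2^2}\right)^{1/2}\|A'-A\|\,\|B\|+\|B'-B\|.\]
\item Conversely, let $L>0$, with $L\leq3/4$ if $\Sigma=\bS$. Suppose that every window with $d_1=d_2\in[L,2L]$ has an adapted projection $F$ with $\|[F,B]\|\leq\eta$. (On $\R$, only $d_1=d_2=L$ is needed.) Then there is an $S$-symmetric $A''$ of type $\Sigma$ with finite spectrum such that the commuting operators $A''$ and $B''=\Phi_{A''}(B)$ satisfy
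\[\|A''-A\|\leq5L,\qquad\|B''-B\|\leq\frac{4\pi}L\|[A,B]\|+2\eta.\]
The operator $A''$ is built from $A$, $L$ and the projections alone.
\item In (ii), suppose also that $A$ is covariant and $B$ is compatible for an action of $G$, and that $L\leq1/(2N)$ if $\Sigma=\bS$. Then $A''$, which now also depends on the action, can be chosen covariant.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $\varepsilon=\|A'-A\|$. Let $E_-,E_0,E_+,E_\infty$ be the spectral projections of $A$ for $\Omega_-,\Omega_0,\Omega_+,\Sigma\setminus\Omega$. Let $F'$ be the spectral projection of $A'$ for the $d_1/2$-neighborhood of $\Omega_0$. Note that $\|[A,F']\|=\|[A-A',F']\|\leq\varepsilon$. Apply (\ref{separated}) to the pair $A,A'$ with $T=I$, and to the pair $A,A$ with $T=F'$. This gives
\[\|(I-F')E_0\|,\ \|F'E_\infty\|\leq a:=\frac{2\pi\varepsilon}{d_1},\qquad\|E_-F'E_+\|\leq b:=\frac{\pi\varepsilon}{d_2}.\]
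Define
\[Z=E_-F'E_-+E_0+E_+F'E_+,\qquad F=E_{(1/2,\infty)}(Z).\]
By (\ref{calculus}), $F$ is adapted, with $F_\pm=E_{(1/2,\infty)}(E_\pm F'E_\pm)$.

Let $M=E_-+E_+$. The self-adjoint operator $F'-Z$ satisfies
\begin{align*}
(F'-Z)(I-M)&=F'E_\infty-(I-F')E_0,\\
M(F'-Z)M&=E_-F'E_++E_+F'E_-.
\end{align*}
In each line the two terms have orthogonal ranges and orthogonal initial spaces, so the norms are at most $a$ and $b$, respectively. Taking adjoints, the remaining block $(I-M)(F'-Z)M$ also has norm at most $a$. Therefore $\|F'-Z\|\leq\gamma:=(2a^2+b^2)^{1/2}$.

It follows that $\sigma(Z)$ lies within $\gamma$ of $\{0,1\}$. So $\|F-Z\|\leq\gamma$ and $\|F-F'\|\leq2\gamma$. Since $F'$ commutes with $B'$,
\[\|[F,B]\|\leq\|[F-F',B]\|+\|[F',B-B']\|\leq4\gamma\|B\|+\|B'-B\|.\]

(ii) On $\R$, put $h=L$. On $\bS$, put $h=2\pi/(4q)$, where $q\geq2$ is the largest integer for which an arc of this length has chord at least $L$. The chord is less than $2L$, since otherwise $2q$ would qualify. In both cases $L\leq h\leq\pi L$.

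Partition $\Sigma$ into consecutive intervals $J_i$ of length $h$, open for even $i$ and closed for odd $i$. On the circle all indices are cyclic. Write $Q_i=E_{J_i}(A)$. Let $F_k=F_{k,-}+Q_{4k}+F_{k,+}$ be the projection that the hypothesis provides for the window $J_{4k-1},J_{4k},J_{4k+1}$, and set
\[E_{2k}=F_k,\qquad E_{2k+1}=(Q_{4k+1}-F_{k,+})+Q_{4k+2}+(Q_{4k+3}-F_{k+1,-}).\]
The $E_j$ are $S$-symmetric projections with sum $I$, and finitely many of them are non-zero. They commute with every $Q_i$, and
\begin{equation}\label{support}
E_j\leq Q_{2j-1}+Q_{2j}+Q_{2j+1}.
\end{equation}
Let $c_i$ be the midpoint of $J_i$, and define $A''=\sum_jc_{2j}E_j$. The range of $Q_i$ reduces $A$ and $A''$, and on it they are within $h/2$ and $h$ of the scalar $c_i$, respectively. Hence $\|A''-A\|\leq3h/2\leq5L$.

For $p=-1,0,1$, let $\Psi_p(T)=\sum_jE_{j+p}TE_j$, so that $\|\Psi_p(T)\|=\max_j\|E_{j+p}TE_j\|\leq\|T\|$ and $\Psi_0=\Phi_{A''}$. Of any two consecutive $E_j$, one is an $F_k$, so $\|\Psi_{\pm1}(B)\|\leq\eta$. Let $B_h$ be given by Lemma \ref{localization} for the pair $A,A$. By (\ref{support}) it is block tridiagonal, which means that it is fixed by $\Psi=\Psi_{-1}+\Psi_0+\Psi_1$. Therefore
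\[B-B''=\Psi_{-1}(B)+\Psi_1(B)+(\id-\Psi)(B-B_h),\]
which has norm at most $2\eta+4\pi\|[A,B]\|/h$.

(iii) In the proof of (ii), restrict $q$ to multiples of $N$ if $\Sigma=\bS$, and place the $J_i$ so that $c_2$ is the endpoint $0$ of $D$. Then $G$ permutes the $J_i$ and the windows, and each window lies in exactly one translate of $D$. Choose $F_k$ only for the windows in $D$, and use $\alpha_g(F_k)$ for their translates. These projections are adapted by (\ref{calculus}), and they obey the same commutator bound by Lemma \ref{covariant}(iii). Now $\alpha_g$ permutes the $E_j$ as $g$ permutes the $c_{2j}$, so $A''$ is covariant.
\end{proof}

\begin{remark}
These estimates imply those of \cite{H24}. With $x=1/d_1$ and $y=1/d_2$, the coefficient obtained there for (i) is $c\max(40x,\,24x+32y)$, where $c\geq1$. Ours is at most $38x$ if $y\leq x$, and at most $36x+13y\leq24x+25y$ if $y\geq x$. In (ii), $4\pi$ replaces $17C_\rho$ on the circle and $6C_\rho$ on the line, where $C_\rho$ is estimated by $11.758$. (In \cite[Lemma 6.9]{H24} the term $2\eta$ is printed with an extra factor $\|B\|$. The argument there gives $2\eta$, as homogeneity in $B$ requires.) The operators constructed in (ii) belong to any $C^*$-algebra that contains $B$, the $Q_i$ and the $F_{k,\pm}$.
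\end{remark}

\section{Spectral Gaps and the Symmetry Bootstrap}\label{sec:boot}

This section makes no use of Section \ref{sec:proj}. For $A$ of type $\Sigma$ and $K$ self-adjoint, define an operator of type $\Sigma$ by
\[A_K=A+K\quad\text{if }\Sigma=\R,\qquad A_K=e^{iK/2}Ae^{iK/2}\quad\text{if }\Sigma=\bS.\]
By (\ref{duhamel}),
\begin{equation}\label{shift}
\begin{aligned}
\|A_K-A'_{K'}\|&\leq\|A-A'\|+\|K-K'\|,\\
\|[A_K,B]\|&\leq\|[A,B]\|+\|[K,B]\|.
\end{aligned}
\end{equation}
Also, $\sigma(A_K)$ lies within distance $\|K\|$ of $\sigma(A)$. On the circle this holds because $A_K$ is unitarily equivalent to $e^{iK}A$, and $\|e^{iK}A-A\|\leq|e^{i\|K\|}-1|$ when $\|K\|\leq\pi$.

\begin{prop}\label{main}
Let $A$ be covariant and $B$ compatible for an action of $G$. Suppose that $A',B'\in\A$ commute, where $A'$ is $S$-symmetric and of type $\Sigma$. Let $L>0$ satisfy
\begin{equation}\label{range}
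40N\|A'-A\|\leq L\leq\frac{\ell}{N+2}.
\end{equation}
Then there is a covariant $A''$ with finite spectrum, depending only on $A$, $A'$, $L$ and the action, such that
\begin{align*}
\|A''-A\|&\leq(N+2)L,\\
\|\Phi_{A''}(B)-B\|&\leq4\pi\left(\frac{\|[A,B]\|}L+N\|B'-B\|\right).
\end{align*}
\end{prop}

\begin{proof}
\underline{Step 1: The perturbation.}
Put $\varepsilon=\|A'-A\|$ and $m=\lfloor\ell/L\rfloor\geq N+2$, with $m=\infty$ on the line. Let $\Omega=[\frac12L,(m-\frac12)L)\subset D$. Define $k=0$ outside $\Omega$, and
\[k(x)=jL-x\quad\text{for }(j-\tfrac12)L\leq x<(j+\tfrac12)L,\quad1\leq j<m.\]
Let $\sgn(g)$ be $1$ or $-1$ according to whether $g$ preserves or reverses orientation. Set
\[K_0=k(A'),\qquad K=\sum_{g\in G}\sgn(g)\,\alpha_g(K_0),\qquad W=A_K.\]
Then $K$ is $S$-symmetric and $\alpha_g(K)=\sgn(g)K$. By (\ref{calculus}), $W$ is $S$-symmetric and
\[\alpha_g(W)=\big(g^{-1}(A)\big)_{\sgn(g)K}=g^{-1}(W).\]
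So $W$ is covariant. Since $\|K_0\|\leq L/2$ and $K_0$ commutes with $B'$, we have $\|[K_0,B]\|\leq L\|B'-B\|$. Lemma \ref{covariant}(iii) and (\ref{shift}) now give
\begin{equation}\label{West}
\|W-A\|\leq NL/2,\qquad\|[W,B]\|\leq\|[A,B]\|+NL\|B'-B\|.
\end{equation}

\underline{Step 2: The gaps.}
We claim that $\sigma(W)$ misses the intervals
\begin{equation}\label{gaps}
\big((j+\tfrac14)L,\ (j+\tfrac34)L\big),\qquad j\in\Z,\quad\tfrac N2\leq j\leq m-1-\tfrac N2.
\end{equation}
Let $P=E_\Omega(A')$ and let $g\neq\id$. Then $\alpha_g(P)$ is the spectral projection of $g(\alpha_g(A'))$ for the set $g\Omega$. This operator is within $\varepsilon$ of $g(\alpha_g(A))=A$, hence within $2\varepsilon$ of $A'$. Also $\dist(\Omega,g\Omega)\geq L$, because $\dist(\Omega,\Sigma\setminus D)\geq L/2$. So (\ref{separated}) with $T=I$ gives $\|P\alpha_g(P)\|\leq2\pi\varepsilon/L$. Since $K_0=PK_0$, it follows that
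\[\|P\alpha_g(K_0)\|\leq\pi\varepsilon.\]
Consequently $K-K_0$ is within $2\pi(N-1)\varepsilon$ of its compression
\[R=(I-P)(K-K_0)(I-P).\]
By (\ref{shift}), the operator $W_0=A'_{K_0+R}$ satisfies $\|W-W_0\|\leq2\pi N\varepsilon$. Hence $\sigma(W)$ lies within distance $\pi^2N\varepsilon\leq L/4$ of $\sigma(W_0)$.

The projection $P$ commutes with $A'$, $K_0$ and $R$. On the range of $P$ we have $W_0=A'_{k(A')}$, whose spectrum there consists of points $jL$ with $1\leq j<m$. On the range of $I-P$ we have $W_0=A'_R$, whose spectrum there lies within $\|R\|\leq(N-1)L/2$ of $\Sigma\setminus\Omega$. Thus $\sigma(W_0)$ misses $(jL,(j+1)L)$ for every $j$ in (\ref{gaps}), and the claim follows.

\vspace{0.05in}
\underline{Step 3: Rounding.}
There is at least one interval in (\ref{gaps}), because $m\geq N+2$. Remove these intervals and all their $G$-translates from $\Sigma$. By Lemma \ref{covariant}(i), what remains contains $\sigma(W)$. Its components are closed intervals at mutual distance at least $L/2$, and $G$ permutes them. Each component either has length $L/2$, or contains an endpoint of a translate of $D$ and extends less than $(\frac N2+2)L$ to either side of it.

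Let $f$ send each component to its midpoint, and put $A''=f(W)$. Then $A''$ has finite spectrum and is covariant by Lemma \ref{covariant}(i). Moreover $\|A''-W\|\leq(\frac N2+2)L$, which together with (\ref{West}) gives the first estimate.

Let $B_{L/2}$ be given by Lemma \ref{localization} for the pair $W,W$. Its blocks between different components vanish, so it is fixed by $\Phi_{A''}$. Hence
\[\|\Phi_{A''}(B)-B\|\leq2\|B-B_{L/2}\|\leq\frac{4\pi}L\|[W,B]\|,\]
and (\ref{West}) gives the second estimate.
\end{proof}

The bootstrap follows by choosing $L$.

\begin{thm}\label{bootstrap}
Let $A,B\in\A$ be contractions, with $A$ as in one of the cases (a)--(d) of Example \ref{cases}. For each of the maps $\psi\in\{\varphi,\phi\}$ that occur, suppose that $B$ has a phase symmetry under $\psi$ or $\psi_*$. Let $A',B'\in\A$ commute, where $A'$ is $S$-symmetric and of the same type as $A$, and let
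\[\varepsilon=\max(\|A'-A\|,\|B'-B\|).\]

Then there are an $S$-symmetric $A''$ of the same type as $A$ and a unital completely positive map $\Phi$ such that $A''$ and $B''=\Phi(B)$ commute, have the phase symmetries assumed of $A$ and $B$, and satisfy
\[\|A''-A\|,\ \|B''-B\|\leq C\sqrt\varepsilon.\]
The map $\Phi$ commutes with every map in $S$. Both $A''$ and $\Phi$ depend only on $A,A',\varepsilon,\varphi,\phi$. The constant $C$ is $20$ in case (a), is universal in case (b), and depends only on $n$ in cases (c) and (d).

If $A''$ and $\Phi$ may also depend on $\delta=\|[A,B]\|$, then the bound can be replaced by $C'(\varepsilon+\sqrt\delta)$, where $C'$ is universal in cases (a) and (b) and depends only on $n$ otherwise.
\end{thm}

\begin{proof}
If $\varepsilon=0$, take $A''=A$ and $\Phi=\id$. Otherwise we use the action from Example \ref{cases}, choose a covariant $A''$ with finite spectrum, and take $\Phi=\Phi_{A''}$. This map commutes with the adjoint and, by Lemma \ref{covariant}(ii), with every $\alpha_g$. So $B''$ inherits the phase symmetries of $B$, and only the estimates remain.

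A trivial choice of $A''$ is always available. On the line it is $A''=0$, with errors at most $1$. On the circle it is $A''=f(A)$, where $f$ collapses each $gD$ to its midpoint and fixes the endpoints. Its errors are at most $2$.

Take $L=4\sqrt\varepsilon$, and suppose that $\sqrt\varepsilon\leq1/(10N)$ and $L\leq\ell/(N+2)$. Then (\ref{range}) holds. Moreover,
\[\delta\leq\|[A-A',B]\|+\|[A',B-B']\|\leq2\varepsilon+2(1+\varepsilon)\varepsilon\leq5\varepsilon.\]
So Proposition \ref{main} gives
\[\|A''-A\|\leq4(N+2)\sqrt\varepsilon,\qquad\|B''-B\|\leq4\pi\left(\tfrac54+\tfrac1{10}\right)\sqrt\varepsilon\leq17\sqrt\varepsilon.\]
If either supposition fails, then $\varepsilon$ is bounded below in terms of $N$ and the trivial choice suffices. In case (a) we have $N=2$ and $\ell=\infty$, so this happens only when $20\sqrt\varepsilon>1$. Thus $C=20$ works in that case.

For the last statement, take $L=40N\varepsilon+\sqrt\delta$. If $L\leq\ell/(N+2)$, then Proposition \ref{main} bounds the two errors by $(N+2)L$ and $4\pi(\sqrt\delta+N\varepsilon)$. Otherwise $\varepsilon+\sqrt\delta$ is bounded below in terms of $N$, and the trivial choice suffices.
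\end{proof}

\begin{remark}
The constant for case (a) in \cite{H24} is $45$. The improvement to $\varepsilon+\sqrt\delta$ comes from (\ref{West}). Making a spectral projection of $A'$ exactly subordinate to $A$, as in Theorem \ref{characterization}(i), costs $\varepsilon/L$ in the estimate for $B''$. In Proposition \ref{main}, the ratio $\varepsilon/L$ only has to be small enough for the gaps to stay open.
\end{remark}

\section{Lin's Theorem with a Reflection or an Antisymmetry}\label{sec:lin}

The bootstrap needs a commuting pair to start from. As in \cite{H24}, this is supplied by Theorem \ref{KS} or by the following result. It is due to Friis and R{\o}rdam when $\tau=\id$, and to Loring and S{\o}rensen otherwise.

\begin{thm}[\cite{FR,LS16}]\label{known}
There is a function $\epsilon$ with $\epsilon(\delta)\to0$ as $\delta\to0$ for which the following holds. Let $\B$ be a unital $C^*$-algebra, and let $\tau$ be the identity or a linear $*$-anti-automorphism of $\B$ with $\tau^2=\id$. Suppose that the invertible $\tau$-fixed elements are dense in the $\tau$-fixed elements. Then every $\tau$-fixed contraction $T$ lies within $\epsilon(\|[T^*,T]\|)$ of a $\tau$-fixed normal element.
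\end{thm}

Following \cite{H24}, call $S$ \emph{admissible} if its members are all multiplicative, or if it has an anti-multiplicative member that commutes with all the others. Say that $(\A,S)$ has \emph{TR rank 1} if the invertible $S$-symmetric elements are dense in the $S$-symmetric elements.

\begin{thm}\label{symlin}
Suppose that $S$ is admissible and that $(\A,S)$ has TR rank 1. Let $\psi$ be a symmetry map with $\psi^2=\id$ that commutes with every map in $S$. Let $T$ be an $S$-symmetric contraction with $\psi(T)=T$ if $\psi$ is conjugate-linear, and $\psi(T)=-T$ if $\psi$ is linear. Put $\delta=\|[T^*,T]\|$. Then there is a normal $T''\in\A$ with the same symmetries and
\[\|T''-T\|\leq\min\left(40\sqrt{\epsilon(\delta)},\ 346\,\epsilon(\delta)+11\sqrt\delta\right).\]
If every map in $S$ is multiplicative, then $\epsilon(\delta)$ can be replaced by $C_{KS}\sqrt\delta$.
\end{thm}

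\begin{proof}
We may assume that $\delta>0$. We first find an $S$-symmetric normal $T'$ with $\|T'-T\|\leq\epsilon(\delta)$, by the reduction used in \cite{H24}. If every map in $S$ is multiplicative, apply Theorem \ref{known} or Theorem \ref{KS} in the von Neumann algebra of $S$-symmetric elements. Otherwise let $\tau\in S$ be anti-multiplicative and commute with $S$. Let $\B$ be the algebra fixed by the multiplicative members of $S$ and by all $\tau'\circ\tau$ with $\tau'\in S$ anti-multiplicative. Then $\tau$ restricts to an involution of $\B$ whose fixed points are exactly the $S$-symmetric elements, and Theorem \ref{known} applies.

Put $A=\Im T$, $B=\Re T$, $A'=\Im T'$ and $B'=\Re T'$. Let $\varphi$ be whichever of $\psi,\psi_*$ is linear. Then $\varphi(A)=-A$ and $\varphi(B)=\pm B$, so we are in case (a) of Example \ref{cases}. Take $A'',B''$ from Theorem \ref{bootstrap} for the first bound, and from Proposition \ref{main} with $L=80\epsilon(\delta)+\sqrt\delta$ for the second. In either case $B''$ is self-adjoint and $S$-symmetric, so $T''=B''+iA''$ is normal and has the required symmetries. The first bound is immediate. For the second, $\|[A,B]\|=\delta/2$ gives
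\[\|T''-T\|\leq4L+2\pi\sqrt\delta+8\pi\epsilon(\delta)\leq346\,\epsilon(\delta)+11\sqrt\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
We may assume that $\delta=\|[X,Y]\|>0$. Let $\varphi(T)=VTV^{-1}$ if $V$ is unitary, and $\varphi(T)=VT^*V^{-1}$ if $V$ is anti-unitary. The fixed points of $\varphi^2$ form a finite dimensional $C^*$-algebra $\A$ that contains $X$ and $Y$. On it, $\varphi$ is a linear symmetry map with $\varphi^2=\id$. Theorem \ref{KS}, applied to $X+iY$, gives commuting self-adjoint $X',Y'\in\A$ within $\varepsilon=C_{KS}\sqrt{2\delta}$ of $X,Y$. Now apply Proposition \ref{main} with $S=\emptyset$, $\alpha_{-\id}=\varphi$ and $L=80\varepsilon+\sqrt\delta$ to obtain $X''$, and put $Y''=\Phi_{X''}(Y)$. By Lemma \ref{covariant}(ii), $Y''$ satisfies the same relation as $Y$.
\end{proof}

\end{document}
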